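# An embedding theorem for symplectic connections and the universality of reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the analogue of Nash's embedding theorem for symplectic connections. A closed symplectic manifold of dimension $2n$, with an arbitrary symplectic connection, embeds with both structures induced in any symplectic manifold with symplectic connection, provided the symplectic classes match and the codimension is at least $\binom{2n+2}{3}+14n+4$. Codimension $\binom{2n+2}{3}$ is necessary, even locally. We also show that every symplectic connection on a closed manifold is a reduction of the flat one.

*Key-words*: symplectic connections, reduction, symplectic embeddings, Nash–Moser theorem

*MSC 2020*: 53C05, 53D05, 53D20, 58C15

**1.** A torsion free connection $\nabla$ on a symplectic manifold $(M,\omega)$ of dimension $m=2n$ is called symplectic when $\nabla\omega=0$; the triple $(M,\omega,\nabla)$ is then a Fedosov manifold [7]. Two such connections differ by a cubic form, so they depend on
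$$s=\binom{2n+2}{3}=\binom m3+m^2 \tag{1}$$
arbitrary functions; this number is even. If $(W,\Omega,D)$ is a Fedosov manifold and $f:M\to W$ is a symplectic immersion, that is $f^*\Omega=\omega$, then
$$\omega(\nabla^f_YZ,U)=\Omega(D_Yf_*Z,f_*U) \tag{2}$$
defines the induced symplectic connection $\nabla^f$ on $M$ (see [3]). We call $f$ a *Fedosov immersion* of $(M,\omega,\nabla)$ if $\nabla^f=\nabla$.

In [1] Baguis and Cahen obtained connections of Ricci type by reducing the flat connection along a quadric, and proposed to use several commuting quadratic Hamiltonians. This raises the question of which connections can be produced from the flat one. In [4] all connections of Ricci type were shown to arise locally from a quadric, and in [5] similar models were found for the special symplectic connections. These classes depend locally on finitely many parameters. In [2] an arbitrary symplectic connection on an exact or prequantizable manifold was lifted to a Ricci-flat one, but the ambient connection depends on the given one. For the form $\omega$ alone, universal models are provided by the embedding theorems of Tischler [14] and Gromov [10] and by the reduction theorem of Gotay and Tuynman [8]. We know of no such result for the pair $(\omega,\nabla)$.

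We show that commuting quadrics yield all symplectic connections on closed manifolds, once invariant submanifolds of their intersection are allowed (Theorem 2). Our main result is an analogue of Nash's theorem [13] for an arbitrary target. If $M$ is closed and $\dim W-\dim M\ge s+14n+4$, every map $M\to W$ which pulls $[\Omega]$ back to $[\omega]$ is a uniform limit of Fedosov embeddings (Theorem 9). In particular the Fubini–Study connection is universal for closed manifolds with integral symplectic class. The term $s\sim\frac43n^3$ cannot be lowered. If the given map is a symplectic immersion, the approximation holds in $C^{1,\alpha}$ for $\alpha<\frac12$, and in general fails for $\alpha>\frac12$ (Theorems 8 and 11).

**2.** Split ${\bf R}^{2N}={\bf C}^{N_0}\oplus\dots\oplus{\bf C}^{N_b}$, with its standard form $\omega_0$ and flat connection $\mathring\nabla$. For $1\le j\le b$ let $A_j$ be multiplication by $i$ on ${\bf C}^{N_j}$ and zero on the other summands. The torus $T^b$ generated by the $A_j$ acts freely on
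$$\Sigma_\mu=\{x\mid \omega_0(x,A_jx)=\mu_j,\ 1\le j\le b\},\qquad \mu_j>0,$$
with quotient $W_\mu={\bf C}^{N_0}\times{\bf P}_{N_1-1}({\bf C})\times\dots\times{\bf P}_{N_b-1}({\bf C})$.

Let $\Sigma\subset\Sigma_\mu$ be an invariant submanifold on which the radical of $\omega_0$ is spanned by the $A_jx$. A vector field $Y$ on $\Sigma/T^b$ has a unique lift $\bar Y$ which is $\omega_0$-orthogonal to the components $x_1,\dots,x_b$ of the position vector. The reduced form and connection are given by
$$\omega(Y,Z)=\omega_0(\bar Y,\bar Z),\qquad \omega(\nabla_YZ,U)=\omega_0(\mathring\nabla_{\bar Y}\bar Z,\bar U). \tag{3}$$
We call the result a *reduction of flat space*. When $\Sigma=\Sigma_\mu$ is a sphere, this is the construction of [1].

The map $\Sigma_\mu\to W_\mu$ is a Riemannian submersion onto a product of flat and Fubini–Study metrics, and the $\bar Y$ are horizontal. So (3) is the structure induced on $\Sigma/T^b\subset W_\mu$ by the Kähler form and the Levi-Civita connection. Thus the reductions of flat space are exactly the manifolds with a Fedosov embedding in some $W_\mu$.

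Now fix $(M,\omega,\nabla)$. Write $S^j=S^jT^*M$ and regard its sections as homogeneous polynomials on $TM$. For a vector bundle $V$ with connection, differentiation along the geodesics of $\nabla$ defines the symmetrized covariant derivative
$$\partial:\Gamma(S^j\otimes V)\to\Gamma(S^{j+1}\otimes V),$$
which obeys the Leibniz rule. For any smooth map $f:M\to W$ define a cubic form $C(f)$ by
$$C(f)(\dot\gamma)=\Omega(\dot c,D_t\dot c),\qquad c=f\circ\gamma,$$
where $\gamma$ runs over the geodesics of $\nabla$. If $V$ has a parallel symplectic form, also written $\Omega$, put
$$Q(u)=\big(\Omega(u,\partial u),\ \Omega(\partial u,\partial^2u)\big)\in\Gamma(S^1\oplus S^3).$$
For $u=(y,p):M\to{\bf R}^2$ this is the bilinear expression
$$[y,p]=(y\,\partial p-p\,\partial y,\ \partial y\,\partial^2p-\partial p\,\partial^2y).$$
In particular $[1,h]=(\partial h,0)$.

**1 Lemma.** *A symplectic immersion $f$ is Fedosov if and only if $C(f)=0$. With $B_jv=\Omega(v,\partial^ju)$, the derivative of $Q$ at $u$ is*
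$$Q'(u)v=\big(2B_1v-\partial (B_0v),\ -\partial^2(B_1v)+3\partial (B_2v)-2B_3v\big). \tag{4}$$

*Proof.* The tensor $\omega(U,\nabla^f_YZ-\nabla_YZ)$ is totally symmetric, and $C(f)$ is its restriction to the diagonal. Formula (4) follows from
$$\Omega(u,\partial v)=B_1v-\partial(B_0v),\qquad \Omega(\partial v,\partial^2u)=\partial(B_2v)-B_3v,$$
$$\Omega(\partial^2v,\partial u)=\partial^2(B_1v)-2\partial(B_2v)+B_3v.\qquad\blacksquare$$

**2 Theorem.** *A Fedosov manifold $(M,\omega,\nabla)$, compact or not, is a reduction of flat space if and only if $[\omega]$ is a finite real combination of integral classes. This holds whenever $M$ is closed. If $\omega$ is exact, $M$ has a proper Fedosov embedding in some ${\bf R}^{2N}$.*

*Proof.* The condition is necessary because it holds on $W_\mu$. Conversely let $[\omega]=\sum c_ja_j$ with $a_j$ integral and $c_j>0$. Each $a_j$ is the pull-back of the positive generator by a map $M\to{\bf P}_n({\bf C})$. For suitable $\mu_j$ the product $f_1$ of these maps satisfies $\omega-f_1^*\Omega=\frac12d\beta$ for some 1-form $\beta$. If $\omega$ is exact we take no projective factor.

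Embed $M$ properly in a Euclidean space, and let the components of $y:M\to{\bf R}^{N_0}$ be all monomials of degree $0,1,2,3$ in the coordinates. Their linear combinations realize every 3-jet at every point. Hence, for the section $(y,0)$ of ${\bf R}^{2N_0}$, the bundle map $(B_0,B_1,B_2,B_3)$ is onto, even on vectors of the form $v=(0,p)$. Choose a smooth $v=(0,p)$ with
$$B_0v=0,\qquad 2B_1v=\beta,\qquad B_2v=0,\qquad 2B_3v=C(f_1)-\tfrac12\partial^2\beta .$$
For $u=(y,p)$, bilinearity and (4) give $Q(u)=Q'(y,0)v=(\beta,-C(f_1))$. Thus $u^*\omega_0=\frac12d\beta$ and $C(u)=-C(f_1)$. By Lemma 1, $(u,f_1):M\to W_\mu$ is a proper Fedosov embedding. $\blacksquare$

**3.** The preceding proof needs a flat factor in the target, and it solves for only half of the unknowns. To remove both restrictions we construct a periodic solution of $Q(u)+[1,h]=0$ at which the linearized equation can be solved. Perturbing a null solution and then rescaling is an idea from the embedding theory of indefinite metrics [9], [10]. Inverting a generic underdetermined operator by a differential operator is an idea of Gromov [10, §2.3.8].

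From now on $M$ is compact. It may have a boundary, in which case it is a smooth domain in a larger manifold to which all the data extend. Fix an immersion $\phi:M\to{\bf R}^d$ and put $X=M\times T^d$, with points $\xi=(x,\theta)$. Bundles over $M$ are pulled back to $X$. For $\delta\in{\bf R}$ let
$$\nabla^\delta=\delta\nabla+\sum_a d\phi_a\otimes\frac{\partial}{\partial\theta_a}.$$
Denote its symmetrization by $\partial_\delta$ and the corresponding divergence by ${\rm div}_\delta$.

In this section $\delta=0$, and $\partial$, $Q$, $B_j$, $[\ ,\ ]$ are formed with $\partial_0$. The *leaf* through $\xi$ is the immersion
$$T_xM\to X,\qquad Z\mapsto(x,\theta+d\phi_x(Z)).$$
Along a leaf the bundles coming from $M$ are constant and $\partial_0$ is ordinary differentiation. Jets in this section are taken along leaves.

Let $V$ be a symplectic vector bundle over $M$ and $u\in\Gamma(X,V)$. The *components* of $u$ on a leaf are the functions $y_e=\Omega(e,u)$, $e\in V_x$; thus $B_je=\partial^jy_e$. We call $u$ *elliptic* if at every point:

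(E1) the map $(B_1,B_2):V\to S^1\oplus S^2$ is onto;

(E2) for each complex hyperplane $H\subset T_xM\otimes{\bf C}$, the restrictions to $H$ of the cubic forms $B_3e$, $e\in\ker B_1\cap\ker B_2$, span $S^3H^*$ over ${\bf C}$.

Adding further summands to $V$ and $u$ preserves ellipticity. Put $E=TM\oplus{\bf R}$.

**3 Lemma.** *There is a section $z\in\Gamma(X,E)$ such that $\partial z:TM\to E$ is everywhere injective.*

*Proof.* We use convex integration [10]. Choose vector fields $Z_a$ on $M$ with $\sum d\phi_a\otimes Z_a={\rm Id}$. We construct sections $z_a$, depending only on $x,\theta_1,\dots,\theta_a$, for which
$$F_a=\partial z_a+\sum_{a'>a}d\phi_{a'}\otimes Z_{a'}$$
is injective. We start from $z_0=0$ and finish with $z=z_d$.

Suppose $F=F_{a-1}$ is injective. Since $TM$ and $E$ are oriented, there is a section $\nu$ transverse to its image and depending on the same variables. Write $-Z_a=FZ'+c\nu$. Choose periodic functions $\tau_1,\tau_0$ of means $1$ and $0$, with $\tau_0=1$ on the support of $\tau_1$, and a constant $R>\max|c|$. The loop
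$$\gamma(t)=\tau_1(t)FZ'+(c+R\tau_0(t))\nu$$
has mean $-Z_a$.

The map $F+d\phi_a\otimes\gamma(t)$ is injective. Indeed, let $Y$ be in its kernel. If $\tau_1(t)=0$, the component in the image of $F$ gives $FY=0$. Otherwise the component along $\nu$ gives $d\phi_a(Y)=0$, and again $FY=0$.

For an integer $l$ put
$$z_a=z_{a-1}+\frac1l\int_0^{l\theta_a}(\gamma(t)+Z_a)\,dt .$$
Then $F_a=F+d\phi_a\otimes\gamma(l\theta_a)+O(1/l)$, which is injective for large $l$ by compactness. $\blacksquare$

Define the integer $k\ge0$ by $2k=\binom m3+m-2$. Let $z^a$ be linear coordinates on a fibre of $E$. For a polynomial $g$ on that fibre, write $g_a$ and $g_{ab}$ for its partial derivatives.

**4 Lemma.** *There are sections $g$ of $S^5E^*$, $\ell_j$ of $E^*$ and $q_j$ of $S^2E^*$ over $M$ $(1\le j\le k)$ such that, for every $x$ and every complex subspace $H\subset E_x\otimes{\bf C}$ of dimension $m-1$, the restrictions of the cubics*
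$$g_{ab},\qquad \ell_jq_j,\qquad \ell_j^3 \tag{5}$$
*span $S^3H^*$.*

*Proof.* Work first on ${\bf C}^{m+1}$. Call $(g,\ell_j,q_j)$ bad if, for some $H$, a nonzero $\Psi\in S^3H$, acting as a differential operator, kills all the cubics (5). The pairs $(H,[\Psi])$ form a projective variety of dimension $2(m-1)+\binom{m+1}3-1$. So the bad data form a closed algebraic set, invariant under the linear group. We estimate its codimension.

Fix $\Psi\ne0$. The map $g\mapsto\Psi g$ from quintics to quadrics is onto, since it is dual to multiplication by $\Psi$. Hence $\Psi g_{ab}=0$ imposes $\binom{m+2}2$ independent conditions on $g$.

Suppose $\Psi$ is not a cube. The forms $\ell$ whose contraction with $\Psi$ vanishes then fill a subspace of codimension at least 2. Outside it, $\Psi(\ell q)=0$ is a nontrivial linear condition on $q$, while $\Psi(\ell^3)=0$ defines a hypersurface in $\ell$. Each pair $(\ell_j,q_j)$ thus contributes 2 to the codimension. The bad data arising from such $\Psi$ have codimension at least
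$$\binom{m+2}2+2k-2(m-1)-\binom{m+1}3+1=m+2 .$$
The cubes $[\Psi]$ form a variety of dimension $m$, so they give codimension at least $\binom{m+2}2-m>m$.

The real bad data therefore form a finite union of submanifolds of codimension greater than $m=\dim M$. By transversality, a generic section avoids them. $\blacksquare$

**5 Lemma.** *The symplectic bundle*
$$V_1=(E\oplus E^*)\oplus(S^2E\oplus S^2E^*)\oplus{\bf R}^{2k},$$
*of rank $s+6m+2$, has an elliptic section $u_1$ over $X$ with $Q(u_1)+[1,h_0]=0$ for some function $h_0$.*

*Proof.* The rank is $2(m+1)+(m+1)(m+2)+2k$, which equals $s+6m+2$ by (1).

For functions $F_1,F_2$ of one variable and any function $y$ on $X$, the chain rule gives
$$[F_1(y),F_2(y)]=\big((F_1F_2'-F_2F_1')\,\partial y,\ (F_1'F_2''-F_2'F_1'')(\partial y)^3\big).$$
Hence
$$10[y^2,y^3]-5[y,y^4]+[1,y^5]=0. \tag{6}$$
Evaluate all polynomials on the section $z$ of Lemma 3; their coefficients are constant along leaves. Every quintic is a linear combination of fifth powers of linear forms, so (6) implies
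$$\tfrac12\sum_{a,b}[z^az^b,g_{ab}]-\sum_a[z^a,g_a]+[1,g]=0. \tag{7}$$
Differentiating (6) at $y=\ell$ in the direction $q$ gives
$$4[\ell q,\ell^3]+6[\ell^2,\ell^2q]-[q,\ell^4]-4[\ell,\ell^3q]+[1,\ell^4q]=0. \tag{8}$$

Take the sections of Lemma 4 and write $\ell_j=\sum\ell_{ja}z^a$, $q_j=\sum q_{jab}z^az^b$, with $q_{jab}$ symmetric in $a,b$. For $\epsilon>0$ put
$$p_a=-g_a-4\epsilon\sum_j\ell_{ja}\,\ell_j^3q_j,\qquad p_{ab}=\tfrac12g_{ab}+\epsilon\sum_j\big(6\ell_{ja}\ell_{jb}\,\ell_j^2q_j-q_{jab}\,\ell_j^4\big),$$
$$u_1=(z^a,p_a)\oplus(z^az^b,p_{ab})\oplus\bigoplus_j(4\epsilon\,\ell_jq_j,\ \ell_j^3),\qquad h_0=g+\epsilon\sum_j\ell_j^4q_j .$$
These formulas are tensorial, so they define global sections. Adding to (7) the identities (8) for the pairs $(\ell_j,q_j)$, multiplied by $\epsilon$, gives $Q(u_1)+[1,h_0]=0$.

On each leaf $z$ is an immersion, and all linear and quadratic forms in $z$ are components of $u_1$. This proves (E1).

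Let $F$ be one of the polynomials $p_{ab}$, $\ell_jq_j$, $\ell_j^3$, and subtract from it its Taylor polynomial of order 2 at $z(\xi)$. Up to an additive constant the result is a component $y_e$. At $\xi$ it satisfies $B_1e=B_2e=0$, and $B_3e$ is the pull-back of $d^3F_{z(\xi)}$ by $\partial z$. Up to fixed nonzero factors, the cubics $d^3F_{z(\xi)}$ are those of (5) with a uniform error $O(\epsilon)$. Moreover $\partial z$ maps each complex hyperplane isomorphically onto a subspace of dimension $m-1$. Lemma 4 and compactness now give (E2) for small $\epsilon$. $\blacksquare$

Fix a Euclidean metric on $V$. For an elliptic $u$, let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto $\ker B_1$ and $\ker B_1\cap\ker B_2$. For sections $v,v_1$ of $V$ and $v_2$ of $TM\otimes V$ put
$$Gv=3\partial(B_2v)-2B_3v,\qquad L(v_1,v_2)=G\big(\Pi_1v_1+\Pi_2\,{\rm div}\,v_2\big). \tag{9}$$
Since $B_2\Pi_2=0$, the operator $L$ has order one. Its transpose $L^*$ acts on sections $\psi$ of $S^3TM$.

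**6 Lemma.** *There is a function $y_0$ on $X$ with the following property. Let $V_2$ be any symplectic bundle, and let $L$ be the operator (9) of the section $u_0=u_1\oplus(y_0,0)\oplus0$ of $V_1\oplus{\bf R}^2\oplus V_2$. Then for each $\xi\in X$ there is an $r$ such that*
$$j^r_\xi(L^*\psi)=0\ \Longrightarrow\ j^{r+1}_\xi\psi=0. \tag{10}$$

*Proof.* Consider first any elliptic section. The symbol of $L$ at a nonzero complex covector $\eta$ is
$$(v_1,v_2)\mapsto3\eta\,B_2\Pi_1v_1-2B_3\Pi_2\,v_2(\eta).$$
By (E1) the first term gives all cubics vanishing on $\ker\eta$. By (E2) the symbol is therefore onto.

The cokernel of the symbol is thus a graded ${\bf C}[\eta]$-module supported at the origin. By the Nullstellensatz it vanishes in all degrees greater than some $r_0$. Vanishing in one degree is an open condition on $\xi$ and implies vanishing in higher degrees, so one $r_0$ serves for all of $X$.

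Dually, for $r\ge r_0$, the derivatives of $\psi$ of order $r+1$ enter injectively into the derivatives of $L^*\psi$ of order $r$. Choose smooth left inverses and solve recursively. This extends each $r_0$-jet $\zeta$ to a formal series $\psi_\zeta$, with coefficients linear in $\zeta$ and smooth in $\xi$, such that for $r\ge r_0$
$$j^r_\xi(L^*\psi)=0\ \Longrightarrow\ j^{r+1}_\xi\psi=j^{r+1}_\xi\psi_\zeta,\quad\text{where }\zeta=j^{r_0}_\xi\psi .$$
The finite dimensional spaces $\{\zeta\mid j^r_\xi(L^*\psi_\zeta)=0\}$ decrease with $r$, hence stabilize. So (10) holds for large $r$ if $L^*\psi=0$ has no nonzero formal solution at $\xi$. We choose $y_0$ to ensure this for $u_0$.

The equation $L^*\psi=0$ says that $G^*\psi$ vanishes on $\ker B_1$, that is, $G^*\psi+B_1^*\chi=0$ for a unique $\chi$ with values in $TM$. Equivalently, the scalar operator
$$\Lambda y=\langle\chi,\partial y\rangle+3\langle\partial^*\psi,\partial^2y\rangle-2\langle\psi,\partial^3y\rangle$$
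kills every component of the section. A formal solution for $u_0$ is therefore a formal solution for $u_1$, with the same $\chi$, which also satisfies $\Lambda y_0=0$.

Let $\mathcal Z$ be the unit sphere bundle of the bundle of $r_0$-jets over $X$. For $\zeta\in\mathcal Z$, form $\psi_\zeta$ using $u_1$, and define $\chi$ by applying a fixed smooth left inverse of $B_1^*$ to $-G^*\psi_\zeta$. Call the resulting formal operator $\Lambda_\zeta$. It suffices to find $y_0$ with $\Lambda_\zeta y_0\ne0$ for all $\zeta\in\mathcal Z$.

We claim that $y\mapsto j^r_\xi(\Lambda_\zeta y)$ has rank at least $r-r_0$. In linear coordinates $Z$ on the leaf, write $\Lambda_\zeta=\sum c_{IJ}Z^I\partial^J$. Let $\Lambda^0$ be the sum of the nonzero terms for which $|I|-|J|$ takes its least value $e$. As $\zeta\ne0$, we have $e\le r_0-3$. For a linear form $\ell$,
$$\Lambda^0(\ell^j)(Z)=\sum_{i=1}^3j(j-1)\cdots(j-i+1)\,c_i(Z,\ell)\,\ell(Z)^{j-i},$$
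where $c_i$ is the symbol of the part of $\Lambda^0$ of order $i$. Choose $Z$ and $\ell$ so that $\ell(Z)\neq 0$ and some $c_i(Z,\ell)\ne0$. After division by $\ell(Z)^j$, the right side is a nonzero polynomial in $j$ of degree at most 3. So $\Lambda_\zeta(\ell^j)$ vanishes to order exactly $j+e$ for all but at most three values of $j$. The values $1\le j\le r-r_0+3$ prove the claim.

Fix $r>r_0+\dim\mathcal Z$. Let $\mathcal Y$ be a finite dimensional space of functions on $X$ which realizes all $(r+3)$-jets at all points. By the claim, the set of $(\zeta,y)\in\mathcal Z\times\mathcal Y$ with $j^r(\Lambda_\zeta y)=0$ lies locally in a submanifold of codimension $r-r_0>\dim\mathcal Z$. Its projection to $\mathcal Y$ has measure zero, and any $y_0$ outside this projection will do. $\blacksquare$

Since $[y_0,0]=0$, we still have $Q(u_0)+[1,h_0]=0$.

**4.** Let $(W,\Omega,D)$ be a Fedosov manifold and let $f_0:M\to W$ be a symplectic immersion of codimension at least $s+7m+4$. The rank of its symplectic normal bundle $\pi:\mathcal N\to M$ exceeds that of $V_1\oplus{\bf R}^2$ by at least $m$. After choosing compatible complex structures, the unitary embeddings of one fibre in the other form an $m$-connected Stiefel manifold. Hence
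$$\mathcal N\cong V_1\oplus{\bf R}^2\oplus V_2$$
for some symplectic bundle $V_2$, and we regard $u_0$ as a section of $\mathcal N$ over $X$.

Choose a connection on $\mathcal N$ preserving its symplectic form. It splits $T\mathcal N=\pi^*TM\oplus\pi^*\mathcal N$ and defines a 1-form $\vartheta_w(Z,v)=\frac12\Omega(w,v)$. By the symplectic neighbourhood theorem [15], $f_0$ extends to a local symplectomorphism from a neighbourhood of the zero section, with the form $\pi^*\omega+d\vartheta$, into $W$. We pull $D$ back and replace $W$ by this neighbourhood. For a section $w$ of $\mathcal N$ over $M$,
$$w^*(\pi^*\omega+d\vartheta)=\omega+\tfrac12d\big(\Omega(w,\partial w)\big). \tag{11}$$

Let $D^0$ be the pulled back connection on $\pi^*TM\oplus\pi^*\mathcal N$. For a geodesic $\gamma$, the curve $c=w\circ\gamma$ satisfies $\dot c=(\dot\gamma,\partial w)$ and $D^0_t\dot c=(0,\partial^2w)$. The symplectic product of these two vectors is $\Omega(\partial w,\partial^2w)$. Since $D-D^0$ is a tensor,
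$$C(w)=\Omega(\partial w,\partial^2w)+K(w,\partial w),\qquad K(w,w')(Z)=K_w(Z,w'(Z)), \tag{12}$$
where $K_w$ is a cubic form on $T_xM\oplus\mathcal N_x$ depending smoothly on $w\in\mathcal N$.

For $t=(\delta,\rho,\kappa,\sigma)$ near $0\in{\bf R}^4$, $u\in\Gamma(X,\mathcal N)$ near $u_0$ and $h\in C^\infty(X)$, put
$$P_t(u,h)=\Big(\Omega(u,\partial_\delta u)+\partial_\delta h,\ \ \Omega(\partial_\delta u,\partial_\delta^2u)+\sigma K(\rho u,\kappa\,\partial_\delta u)\Big).$$
Then $P_0(u_0,h_0)=0$.

**7 Lemma.** *For $(t,u)$ near $(0,u_0)$, the derivative of $P_t$ at $(u,h)$ has a right inverse which is a linear differential operator of fixed order. Its coefficients are smooth functions of $t$ and of a finite jet of $u$ on $X$.*

*Proof.* By (12), the variation of $K(\rho u,\kappa\partial_\delta u)$ in the direction $v$ has the form
$$K_3v+K_2(\partial_\delta v)=\partial_\delta(K_2v)+(K_3-\partial_\delta K_2)v,\qquad K_j\in\Gamma(X,S^j\otimes\mathcal N^*).$$
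We absorb these terms, multiplied by $\sigma$, into $B_2$ and $B_3$. Then (4) gives
$$P_t'(v,\dot h)=\big(2B_1v+\partial_\delta(\dot h-B_0v),\ -\partial_\delta^2(B_1v)+Gv\big), \tag{13}$$
with $Gv=3\partial_\delta(B_2v)-2B_3v$. The bundle maps $B_j$ depend smoothly on $t$ and the 3-jet of $u$, and at $t=0$ they are those of section 3. Condition (E1) is open. So $\Pi_1$, $\Pi_2$ and $L$ are defined as in (9), using $\partial_\delta$ and ${\rm div}_\delta$, for all $(t,u)$ near $(0,u_0)$.

We first invert $L$. Choose local coordinates and frames on $M$. The vector fields
$$X_i=\delta\frac{\partial}{\partial x^i}+\sum_a\frac{\partial\phi_a}{\partial x^i}\frac{\partial}{\partial\theta_a}$$
commute and preserve $dx\,d\theta$. Both $L$ and its transpose $L^*$ are first order operators in the $X_i$. Fix $\xi$ and take $r$ as in Lemma 6. Then
$$(X^IL^*\psi)_{|I|\le r}=\mathcal A\cdot(X^J\psi)_{|J|\le r+1},$$
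where the matrix $\mathcal A$ depends smoothly on the point, on $t$ and on a finite jet of $u$.

By (10), $\mathcal A$ is injective at $\xi$ when $(t,u)=(0,u_0)$. It remains injective on a neighbourhood of $\xi$ for all nearby $(t,u)$. Its left inverse $(\mathcal A^T\mathcal A)^{-1}\mathcal A^T$ yields an identity $\sum_Ic_IX^IL^*={\rm Id}$ there. Transposing, we get
$$L\circ\sum_I(-1)^{|I|}X^I\circ c_I^T={\rm Id}.$$
Cover $X$ by finitely many such neighbourhoods, with local right inverses $R_i$ and a subordinate partition of unity $\chi_i$. Then $\sum R_i\circ\chi_i$ is a global right inverse of $L$.

Now we solve $P_t'(v,\dot h)=(a,c)$. Let $v'$ be the solution of $2B_1v'=a$ orthogonal to $\ker B_1$. Solve
$$L(v_1,v_2)=c+\tfrac12\partial_\delta^2a-Gv',$$
and put $v=v'+\Pi_1v_1+\Pi_2\,{\rm div}_\delta v_2$ and $\dot h=B_0v$. By (13) this is a right inverse of the required kind. $\blacksquare$

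**8 Theorem.** *Let $(M,\omega,\nabla)$ be a compact Fedosov manifold of dimension $2n$, and let $(W,\Omega,D)$ be any Fedosov manifold with*
$$\dim W-\dim M\ \ge\ \binom{2n+2}3+14n+4. \tag{14}$$
*For $0\le\alpha<\frac12$, every symplectic immersion $f_0:M\to W$ is a $C^{1,\alpha}$ limit of smooth Fedosov immersions. These can be taken to be embeddings if $f_0$ is one.*

*Proof.* We use the Nash–Moser theorem in the following form [12, Theorem III.1.1.3]: a smooth tame map between open subsets of tame Fréchet spaces, whose derivative has a smooth tame family of right inverses, is open. Spaces of smooth sections over a compact manifold, with or without boundary, are tame, and nonlinear differential operators are smooth tame maps [12, §§II.1.3, II.2.2].

By Lemma 7 the theorem applies to $(t,u,h)\mapsto(t,P_t(u,h))$ near $(0,u_0,h_0)$. Hence for every small $t$ there is a smooth solution $(u,h)$ of $P_t(u,h)=0$, with $u$ bounded in $C^2(X)$ independently of $t$.

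Choose $\alpha<\alpha'<\frac12$, and for large $\lambda$ take
$$\delta=\lambda^{-1},\qquad \rho=\lambda^{-1-\alpha'},\qquad \kappa=\lambda\rho=\lambda^{-\alpha'},\qquad \sigma=\rho^{-2}\lambda^{-3}=\lambda^{2\alpha'-1}.$$
All four parameters tend to 0. For a section $a$ over $X$ write $a_\lambda(x)=a(x,\lambda\phi(x))$, so that $\partial(a_\lambda)=\lambda(\partial_\delta a)_\lambda$. For $w=\rho u_\lambda$, the equation $P_t(u,h)=0$ gives
$$\Omega(w,\partial w)=-\rho^2\,d(h_\lambda),\qquad \Omega(\partial w,\partial^2w)+K(w,\partial w)=0 .$$
By (11), (12) and Lemma 1, $w$ is a Fedosov immersion.

Finally $\|w\|_{C^j}=O(\lambda^{j-1-\alpha'})$ for $j\le2$. By interpolation, $\|w\|_{C^{1,\alpha}}=O(\lambda^{\alpha-\alpha'})\to0$. The last assertion holds because embeddings are open in the $C^1$ topology. $\blacksquare$

**9 Theorem.** *Let $M$ be closed and assume (14). A continuous map $f:M\to W$ is a uniform limit of smooth Fedosov embeddings if and only if $f^*[\Omega]=[\omega]$.*

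*Proof.* The condition is necessary because uniformly close maps are homotopic.

For the converse we use Gromov's theorem ([10, §3.4.2], [6, Theorem 12.1.1]). It concerns an embedding $f$ of a closed symplectic manifold in codimension at least 4, with $f^*[\Omega]=[\omega]$. If $df$ is homotopic, through injective bundle maps covering $f$, to a symplectic bundle map, then $f$ is a uniform limit of symplectic embeddings.

Here $\dim W>2m$, so we may take $f$ to be a smooth embedding. The real and complex Stiefel manifolds concerned are $m$-connected. Hence a symplectic bundle map $TM\to f^*TW$ exists and is homotopic to $df$ through injective ones. Gromov's theorem and Theorem 8 conclude the proof. $\blacksquare$

**10 Corollary.** *Put $N=\frac12\binom{2n+2}3+8n+2$.*

*(i) A closed Fedosov manifold of dimension $2n$ with integral symplectic class has a Fedosov embedding in ${\bf P}_N({\bf C})$, equipped with the Fubini–Study connection and the Fubini–Study form of area 1 on lines. It is thus the reduction of a circle invariant submanifold of a sphere in ${\bf R}^{2N+2}$.*

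*(ii) Every point of every Fedosov manifold of dimension $2n$ has a neighbourhood with a Fedosov embedding in any given Fedosov manifold of dimension at least $2N$.*

*Proof.* For (i), apply Theorem 9 to a map classifying $[\omega]$. For (ii), apply Theorem 8 to a small ball, embedded linearly in Darboux coordinates. $\blacksquare$

**11 Theorem.** *(i) Suppose $\dim W-\dim M<s$, and let $x$ be an interior point of $M$. For large $r$, the $r$-jets at $x$ of the connections induced by local symplectic immersions in $W$ have measure zero among all $r$-jets of symplectic connections. So a generic symplectic connection has no Fedosov immersion in $W$ near $x$.*

*(ii) In any codimension, a symplectic immersion which is a $C^{1,\alpha}$ limit of Fedosov immersions, with $\alpha>\frac12$, is itself Fedosov.*

*Proof.* (i) We count jets, as in the Riemannian case [11]. Let $\dim W=2N$, and use Darboux coordinates near $x$ and countably many Darboux charts on $W$.

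The derivative of $f\mapsto f^*\Omega$ is $v\mapsto d\big(\Omega(v,df)\big)$, and $\Omega(v,df)$ is an arbitrary 1-form when $f$ is an immersion. So this map is a submersion from $(r+2)$-jets of immersions to $(r+1)$-jets of closed 2-forms. The latter space has dimension $m\binom{m+r+2}m-\binom{m+r+3}m+1$. The $(r+2)$-jets of symplectic immersions therefore form a manifold of dimension
$$(2N-m+1)\frac{r^m}{m!}+O(r^{m-1}).$$
It is mapped smoothly to the space of $r$-jets of symplectic connections, which has dimension $s\binom{m+r}m$. Since $2N-m$ and $s$ are both even, $2N-m+1<s$. For large $r$ the image thus has measure zero.

(ii) In Darboux coordinates, (2) expresses the Christoffel symbols of $\nabla^f$ as $\Omega(\partial_i\partial_jf,\partial_kf)$ plus a continuous function of $(f,df)$. The pairing $(a,b)\mapsto\int a\,\partial_ib$ is continuous on the Sobolev space $H^{1/2}$, and locally $C^\alpha$ embeds in $H^{1/2}$ for $\alpha>\frac12$. So the Christoffel symbols pass to the limit as distributions. $\blacksquare$

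**5.** By (4), Nash's algebraic solution of the linearized problem would require the derivatives of $f$ of orders 1, 2 and 3 to be independent, hence a target of dimension at least $\binom{2n+3}3-1$. For $n\ge7$ the least dimension allowed by (14) is smaller than this, so Theorems 8 and 9 apply in a range where no such map exists.

The least codimension in which these theorems hold lies between $s$ and $s+14n+4$; we have not determined it exactly. The count in Theorem 11 leaves one free function in codimension $s$, and it is natural to ask whether $s$ already suffices.
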